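# Rudolph's genericity theorem for sofic groups and for subshifts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Downarowicz, Thouvenot and Weiss proved that on a full shift over an amenable group, a typical invariant measure of entropy at least $c$ is Bernoulli of entropy $c$. We determine what becomes of this theorem over an arbitrary sofic group. In the closure of the Bernoulli measures of entropy at least $c$, a typical measure always has entropy $c$ and is finitely determined. It is Bernoulli if and only if the group is amenable. In the non-amenable case, the Bernoulli measures of entropy $c$ are meager even in their own relative topology. Consequently, the implication "finitely determined $\Rightarrow$ Bernoulli" fails for every non-amenable sofic group. For amenable groups, we extend the original theorem to all faithful strongly irreducible subshifts.

## 1. Introduction

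Throughout, $G$ is a countably infinite group, $\Lambda$ is a finite alphabet, and $0<c<\log|\Lambda|$. Let $\mathcal M$ be the weak\* compact space of probability measures on $\Lambda^G$ invariant under the shift $(g\omega)_h=\omega_{hg}$. A measure is *Bernoulli* if it is isomorphic to a finite-valued i.i.d. process. Let $\mathcal B_c\subset\mathcal M$ consist of the measures isomorphic to some $p^G$ with $H(p)=c$.

### Previously known results

For amenable $G$, let $\mathcal M_c$ be the set of measures of Kolmogorov–Sinai entropy at least $c$. The following theorem is due to Rudolph for $G=\mathbb Z$, and to Downarowicz, Thouvenot and Weiss in general.

**Theorem [DTW].** *If $G$ is amenable, then $\mathcal B_c$ is a dense $G_\delta$ subset of $\mathcal M_c$.*

For amenable actions with specification-type properties, ergodic measures of intermediate entropy are studied in [LCZ, ZR]. Universality of subshifts with specification, under a freeness assumption, is proved in [DWWZ].

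For general groups we use Rokhlin entropy $h$ [S1, AS]. For an ergodic action, this is the infimum of the Shannon entropies of countable generating partitions. It agrees with Kolmogorov–Sinai entropy for free actions of amenable groups. By Bowen's work [B1], every sofic group satisfies
$$h(p^G)=H(p)\quad\text{for every finite probability vector }p.\tag{$*$}$$

Let $\bar d(\mu,\nu)$ be the infimum of $\lambda(\omega_e\ne\omega'_e)$ over joinings $\lambda$ of $\mu$ and $\nu$. Following [S2], a free measure $\mu$ is *finitely determined* if $\bar d(\mu_n,\mu)\to0$ whenever the $\mu_n$ are free, $\mu_n\to\mu$, and $h(\mu_n)\to h(\mu)$.

For amenable groups, this property characterizes Bernoulli measures [OW]. Under $(*)$, Seward proved that i.i.d. measures are finitely determined [S2]. For certain non-amenable groups, Bernoulli shifts have non-Bernoulli factors (Popa [P]) and non-Bernoulli $\bar d$-limits (see [B2]).

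### New results

For non-amenable $G$, weak\* limits of Bernoulli measures have a spectral gap and hence are ergodic. So Bernoulli measures cannot be dense in a convex set with more than one point. The appropriate ambient space is therefore
$$\mathcal K_c=\overline{\{\mu\in\mathcal M:\ \mu\text{ is Bernoulli and }h(\mu)\ge c\}}.$$
Let $\mathcal D_c$ be the set of free, ergodic, finitely determined measures in $\mathcal K_c$ of entropy exactly $c$.

**Theorem A.** *Let $G$ be sofic, or more generally satisfy $(*)$.*

1. *$\mathcal B_c$ is dense in $\mathcal K_c$, and $\mathcal D_c$ is a dense $G_\delta$ subset of $\mathcal K_c$ containing $\mathcal B_c$.*
2. *If $G$ is amenable, then $\mathcal K_c=\mathcal M_c$ and $\mathcal D_c=\mathcal B_c$.*
3. *If $G$ is not amenable, then $\mathcal B_c$ is meager in itself. In particular, a typical measure in $\mathcal K_c$ is not Bernoulli.*

Part 2 rests on known results, and shows that part 1 specializes to the theorem of [DTW]. Part 3 is the main new result. It shows that no choice of ambient space containing $\mathcal B_c$ restores the Bernoulli conclusion.

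**Corollary B.** *If $G$ satisfies $(*)$, the following are equivalent:*

- *$G$ is amenable;*
- *$\mathcal B_c$ is a $G_\delta$ subset of $\mathcal M$;*
- *$\mathcal B_c$ is non-meager in some subspace of $\mathcal M$ containing it;*
- *every free, ergodic, finitely determined measure in $\mathcal M$ of entropy $c$ is Bernoulli.*

We also strengthen the theorem within the amenable class. A subshift $Y$ is *strongly irreducible* if there is a finite symmetric set $K\ni e$ with the following property. Whenever $A,B\subset G$ are finite, $KA\cap B=\varnothing$, and $y,y'\in Y$, some point of $Y$ agrees with $y$ on $A$ and with $y'$ on $B$.

**Theorem C.** *Let $G$ be amenable and act faithfully on a strongly irreducible subshift $Y\subset\Lambda^G$. Let $0<c<h_{\rm top}(Y)$. Among the invariant measures on $Y$ of Kolmogorov–Sinai entropy at least $c$, the Bernoulli measures of entropy $c$ form a dense $G_\delta$ set.*

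Faithfulness is necessary, because Bernoulli actions are free. The endpoint $c=h_{\rm top}(Y)$ must be excluded, because there are strongly irreducible $\mathbb Z^2$-subshifts with exactly two ergodic measures of maximal entropy [BS].

We do not decide whether a typical measure in $\mathcal K_c$ is a *factor* of a Bernoulli shift when $G$ is non-amenable.

### The idea of Theorem A(3)

Every fixed function of an i.i.d. process is stable under sufficiently small noise. Near any Bernoulli measure, we construct Bernoulli measures for which every isomorphism with the i.i.d. process is very sensitive to noise. To do this, we add to one bit of the process the output of a cascade of parity checks. The spectral gap and an entropy inequality force each stage of the cascade to amplify disagreement.

Playing a deformation against a spectral gap is inspired by Popa's rigidity theory, and the use of a forbidden distance by the overlap gap method of Gamarnik and Sudan. The parity-check estimate is an entropy version of Gallager's counting argument, using small-bias families in the spirit of Naor and Naor.

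## 2. Notation and quoted results

Logarithms are natural, $H_2$ is binary entropy, and null sets are ignored. A *system* is a measure-preserving $G$-action on a standard probability space. An *observable* is a finite-valued measurable function $\xi$ on a system.

Write $\xi_g=\xi\circ g$ and $\xi_F=(\xi_g)_{g\in F}$. Let $\mathcal L(\xi)$ be the law of the process $\xi_G$. We call $\xi$ a *generator* if $\xi_G$ generates the $\sigma$-algebra. A *local function* of $\xi$ is a function of $\xi_F$ for some finite $F$. Every $\xi_G$-measurable observable is a limit in probability of local functions of $\xi$.

We use the following results, numbered as in the arXiv versions.

**(Q1)** [S3] Bernoulli shifts over $G$ with equal base entropy are isomorphic.

**(Q2)** [S1, Cor. 1.4; AS, Cor. 4.6] If an ergodic non-atomic system has a generator $\beta$, then for any observables $d,\xi$ its Rokhlin entropy is at most
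$$H(d)+H(\xi\mid d_G)+H(\beta\mid\xi_G).$$

**(Q3)** [S1, Thm. 2.3 and Lemma 2.2] In an ergodic system, suppose $\xi$ generates a non-atomic factor and $H(\xi)<r\log2$, where $0<r\le1$. Then there are disjoint $\xi_G$-measurable sets $D_0,D_1$, of total measure $r$, with the following property. If an observable $\beta$ takes one constant value on $D_0$ and a different constant value on $D_1$, then $\xi$ is $\beta_G$-measurable. (Apply the cited theorem to the factor generated by $\xi$.)

**(Q4)** [S1, Lemma 3.5] In an ergodic system, let $\mathcal F$ be an invariant $\sigma$-algebra and let $A,B\in\mathcal F$ satisfy $m(A)\le m(B)$. There is an *$\mathcal F$-expressible* injection $A\to B$. This means that $A$ splits into countably many sets in $\mathcal F$, on each of which the map is given by an element of $G$.

**(Q5)** [AW] For every free system and every finite probability vector $q$, the measure $q^G$ is a limit of laws of observables on that system.

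**(Q6)** [S2, Cor. 1.6] If $(L,p)$ is a finite probability space with $h(p^G)=H(p)$, then $p^G$ is finitely determined.

In Sections 3–5 we assume $(*)$ and fix a finite-alphabet Bernoulli shift $(X,m)=(L^G,p^G)$ with $H(p)=c$. Its coordinate generator is $x$. By (Q1), whichever $p$ we choose,
$$\mathcal B_c=\{\mathcal L(\beta):\ \beta:X\to\Lambda\text{ is a generator}\}.$$
Let $\mu_{\max}$ be the uniform product measure on $\Lambda^G$. By $(*)$, it is not in $\mathcal B_c$.

## 3. Perturbing generators

**Lemma 1.** *Suppose $\eta$ is a $\xi_G$-measurable observable and $\mathcal L(\xi^n)\to\mathcal L(\xi)$, where the $\xi^n$ are defined on arbitrary systems.*

*(a) There are local functions $\eta^n$ of $\xi^n$ with $\mathcal L(\xi^n,\eta^n)\to\mathcal L(\xi,\eta)$.*

*(b) If also $\xi$ is $\eta_G$-measurable, there are observables $\chi^n$ such that $\xi^n$ is $(\eta^n,\chi^n)_G$-measurable and $\mathbb P(\chi^n\ne\star)\to0$. Here $\chi^n$ takes values in the alphabet of $\xi$ enlarged by a symbol $\star$.*

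*Proof.* Choose local rules $\psi_k$ with $\psi_k(\xi_{F_k})\to\eta$ in probability. Put $\eta^n=\psi_k(\xi^n_{F_k})$, where $k=k(n)\to\infty$ sufficiently slowly. This proves (a).

For (b), the same diagonal argument gives local rules that guess $\xi^n$ from $\eta^n_G$ with error probability tending to zero. Put $\chi^n=\star$ where the guess is correct, and $\chi^n=\xi^n$ elsewhere. ∎

**Lemma 2.** *Let $Z$ be a Bernoulli shift with finite base distribution $q$. There are observables $\zeta^n$ on $X$ with $\mathcal L(x,\zeta^n)\to(p\times q)^G$. Consequently, for observables $\beta$ on $X$ and $\eta$ on $X\times Z$, there are observables $\eta^n$ on $X$ with $\mathcal L(\beta,\eta^n)\to\mathcal L(\beta,\eta)$.*

*Proof.* Fix a finite $W\subset G$. By (Q5), some local observable $\psi(x_F)$ has $W$-marginal as close as desired to $q^W$. Choose $t\in G$ with $tFW\cap W=\varnothing$, and put $\zeta=\psi((x_{tf})_{f\in F})$. The process $(x_{tg})_{g\in G}$ has law $p^G$, so $\zeta$ has the same $W$-marginal as $\psi(x_F)$. Moreover, $\zeta_W$ is independent of $x_W$. This proves the first assertion.

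Lemma 1(a) now gives $\mathcal L(x,\eta^n)\to\mathcal L(x,\eta)$. Approximating $\beta$ by local functions of $x$ proves the second. ∎

The next lemma absorbs a small amount of information without enlarging the alphabet.

**Lemma 3.** *Let $\mu\in\mathcal M\setminus\{\mu_{\max}\}$ and $\varepsilon>0$. There are a neighborhood $U$ of $\mu$ and $\delta>0$ with the following property. If $(\alpha,z)$ generates $X$, $\mathcal L(\alpha)\in U$, and $H(z)<\delta$, then some generator $\beta:X\to\Lambda$ satisfies $m(\alpha\ne\beta)<\varepsilon$.*

*Proof.* Choose a finite $W\subset G$, a word $v\in\Lambda^W$, and $\kappa\in(0,\frac12)$ such that
$$\mu[v]>q+2\kappa|W|^2,\qquad\text{where }q=|\Lambda|^{-|W|}.$$
Let $U$ be the open set defined by this inequality. Put
$$\varrho=\min\Big(\kappa,\frac{\varepsilon}{3|W|}\Big),\qquad r=\frac{\varrho\kappa^2}{\log|\Lambda|}\le\varrho,\qquad \delta=\frac{r\log2}{3}.$$
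Choose $n$ so large that $H_2(\varrho/n)<\delta$ and
$$l:=\Big\lfloor\frac{2\kappa^2n}{\log|\Lambda|}\Big\rfloor\ge\frac{\kappa^2n}{\log|\Lambda|}.$$

*Making room.* By (Q1), there is an observable $\zeta$ with $H(\zeta)<\delta$ that generates a nontrivial Bernoulli factor $\mathcal F_0$. This factor is free.

A Borel graph of degree less than $N$ has a Borel $N$-coloring [KST]. Hence $X$ can be partitioned into at most $|W|^2$ sets $Q\in\mathcal F_0$, each having pairwise disjoint translates $gQ$, $g\in W$. One of them satisfies
$$\int_Q(1_{\{\alpha_W=v\}}-q)\,dm>2\kappa.$$
Split it into sets $Q_1,\dots,Q_n\in\mathcal F_0$ of equal measure. By (Q4), choose $\mathcal F_0$-expressible bijections $\tau_i:Q_1\to Q_i$.

For $\omega\in Q_1$, the *column* $\{g\tau_i\omega:g\in W,\ i\le n\}$ carries the word $(\alpha_W(\tau_i\omega))_{i\le n}$. Distinct columns are disjoint. Call the word, and $\omega$, *good* if $v$ occurs with frequency at least $q+\kappa$. The last integral is at most $n\,m(\text{good})+\kappa$, so the good set has measure at least $\kappa/n$. Choose a subset $R$ of it of measure $\varrho/n$.

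By Hoeffding's inequality, the number of good words is at most
$$|\Lambda|^{n|W|}e^{-2\kappa^2n}\le|\Lambda|^{n|W|-l}.$$
On every column over $R$, use a fixed injection to recode the word into the first $n|W|-l$ positions. The remaining positions form a vacant set $V$ of measure $l\varrho/n\ge r$.

*Storing the information.* Let $\xi=(z,\zeta,1_R)$ and $\mathcal F=\sigma(\xi_G)$. Then $V\in\mathcal F$ and $H(\xi)<r\log2$. Take $D_0,D_1$ from (Q3) and put $D=D_0\cup D_1$.

Since $m(D\setminus V)\le m(V\setminus D)$, we can move the symbols now on $D\setminus V$ into $V\setminus D$ by an $\mathcal F$-expressible injection. Then write two different symbols on $D_0$ and $D_1$, and fill the remaining vacancies with a fixed symbol. Call the result $\beta$. We have $m(\alpha\ne\beta)\le\varrho|W|+r<\varepsilon$.

By (Q3), $\sigma(\beta_G)$ contains $\mathcal F$. All the sets used lie in $\mathcal F$, and all the maps used are $\mathcal F$-expressible. So the move and the recoding can be undone $\beta_G$-measurably. Thus $\beta_G$ determines both $\alpha$ and $z$. ∎

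**Lemma 4.** *Let $\xi$ and $\alpha$ be generators of some system, where $\alpha$ is $\Lambda$-valued and $\mathcal L(\alpha)\ne\mu_{\max}$. Suppose $(y^n,z^n)$ generates $X$, $\mathcal L(y^n)\to\mathcal L(\xi)$, and $H(z^n)\to0$. Then there are generators $\beta^n:X\to\Lambda$ with*
$$\mathcal L(y^n,\beta^n)\to\mathcal L(\xi,\alpha).$$

*Proof.* Lemma 1 gives $\alpha^n,\chi^n$ such that $\mathcal L(y^n,\alpha^n)\to\mathcal L(\xi,\alpha)$, the triple $(\alpha^n,\chi^n,z^n)$ generates $X$, and $H(\chi^n,z^n)\to0$. Lemma 3 then gives generators $\beta^n$ with $m(\beta^n\ne\alpha^n)\to0$. ∎

## 4. Proof of Theorem A(1) and A(2)

Let $\iota(\omega)=\omega_e$ be the coordinate observable on $\Lambda^G$.

**Density.** Let $\mu$ be Bernoulli of entropy $c'>c$. We may assume $\mu\ne\mu_{\max}$, since $\mu_{\max}$ is a limit of non-uniform product measures of entropy greater than $c$. By (Q1), $\mu$ is the law of a generator $\alpha$ of $X\times Z$, where $Z$ is Bernoulli of entropy $c'-c$.

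Apply Lemma 4 with $\xi$ the coordinate generator of $X\times Z$, with $y^n=(x,\zeta^n)$ from Lemma 2, and with constant $z^n$. It shows that $\mu\in\overline{\mathcal B_c}$. Hence $\overline{\mathcal B_c}=\mathcal K_c$.

**The inclusion $\mathcal B_c\subset\mathcal D_c$.** Let $\mu=\mathcal L(\alpha)$ for a generator $\alpha$ of $X$. Suppose that $\mu_n\to\mu$, the $\mu_n$ are free, and $h(\mu_n)\to c$. Lemma 1 gives generators $(x^n,\chi^n)$ of $(\Lambda^G,\mu_n)$ with
$$\mathcal L(\iota,x^n,\chi^n)\to\mathcal L(\alpha,x,\star).$$
The measures $\mathcal L(x^n,\chi^n)$ are free, have entropy $h(\mu_n)$, and converge to $(p\times\delta_\star)^G$. So (Q6) implies $\bar d(\mathcal L(x^n),p^G)\to0$.

Given $\varepsilon>0$, choose a local rule with $m(\psi(x_F)\ne\alpha)<\varepsilon$. For large $n$ we also have $\mu_n(\psi(x^n_F)\ne\iota)<\varepsilon$. Therefore
$$\bar d(\mu_n,\mu)\le2\varepsilon+|F|\,\bar d(\mathcal L(x^n),p^G).$$
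Thus $\mu$ is finitely determined.

**The $G_\delta$ property.** The free ergodic measures form a $G_\delta$ subset of $\mathcal M$. On this set,
$$h(\mu)=\inf_{\xi,F}\big[H_\mu(\xi)+H_\mu(\iota\mid\xi_F)\big],$$
where $\xi$ ranges over local functions of $\iota$ and $F$ over finite sets. Indeed, "$\le$" follows from (Q2). For "$\ge$", truncate a nearly optimal countable generator and approximate the truncation by a local function.

Thus $h$ is upper semicontinuous on the free ergodic measures, and those of entropy $c$ form a $G_\delta$ set.

Let $O_k$ be the union of all open $U\subset\mathcal M$ such that, for some $\delta>0$, the set
$$\{\nu\in U:\ \nu\text{ is free and }|h(\nu)-c|<\delta\}$$
has $\bar d$-diameter less than $1/k$. A free measure of entropy $c$ is finitely determined exactly when it lies in every $O_k$. This proves A(1).

**The amenable case.** The set $\mathcal M_c$ is closed and $\mathcal B_c$ is dense in it [DTW], so $\mathcal K_c=\mathcal M_c$. By density and finite determination, every member of $\mathcal D_c$ is a $\bar d$-limit of members of $\mathcal B_c$. Over an amenable group, a free $\bar d$-limit of Bernoulli measures is Bernoulli [OW]. This proves A(2). ∎

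## 5. Proof of Theorem A(3)

Assume that $G$ is non-amenable. By Kesten's criterion, there are a finite symmetric set $S\ni e$ and $\theta\in(0,1)$ such that averaging over $S$ has norm at most $\theta$ on $\ell^2(G)$. On any system write
$$Pf=\frac1{|S|}\sum_{g\in S}f\circ g.$$
The Koopman representation of a Bernoulli shift on mean-zero functions embeds in a multiple of the regular representation [KL]. So $P$ has norm at most $\theta$ there as well.

### 5.1. Limits of noise joinings

For a self-joining $\lambda$ and an observable $f$, write $f,f'$ for the two copies of $f$, and put
$$D_\lambda(f)=\lambda(f\ne f').$$
Self-joinings of a fixed system carry the usual topology, in which $\lambda\mapsto\lambda(A\times B)$ is continuous for all measurable $A,B$. In any symbolic model this is the weak\* topology. In particular, $D_\lambda(f)$ is continuous in $\lambda$.

For $t\in[0,1]$, let $J_t$ be the self-joining of $X$ obtained by resampling each coordinate independently with probability $t$. Decompose the indicators of the values of $f$ orthogonally according to the number of coordinates involved. This gives
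$$D_{J_t}(f)=\sum_{k\ge1}\big(1-(1-t)^k\big)c_k(f),$$
with nonnegative summable coefficients $c_k(f)$. Hence $D_{J_t}(f)$ is continuous and nondecreasing in $t$, vanishes at $0$, and satisfies
$$D_{J_t}(f)\ge t\,D_{m\times m}(f).\tag{1}$$

Call a self-joining $\lambda$ of $X$ *tame* if it has the following two properties.

- **(T1)** $\|Pf\|_2\le\theta\|f\|_2$ for all mean-zero $f\in L^2(\lambda)$.
- **(T2)** The mutual information satisfies $I_\lambda(\xi;d_F)\le H_\lambda(d)$ whenever $\xi$ is a generator of the first copy of $X$ with $H(\xi)=c$, $d$ is an observable on $(X\times X,\lambda)$, and $F$ is finite.

**Lemma 5.** *Let $\tau\in(0,1]$ and $\varepsilon>0$. Let $\beta,\beta^i:X\to\Lambda$ be generators with $\mathcal L(\beta^i)\to\mathcal L(\beta)$ and $D_{J_\tau}(\beta^i)\le\varepsilon$. There is a connected set $\mathcal C$ of tame self-joinings, containing the diagonal joining, such that:*

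*(a) $D_\lambda(\beta)\le\varepsilon$ for all $\lambda\in\mathcal C$;*

*(b) some $\lambda_*\in\mathcal C$ satisfies $D_{\lambda_*}(f)\ge\tau D_{m\times m}(f)$ for every observable $f$.*

*Proof.* Let $\lambda^i_t$ be the image of $J_t$ under $\beta^i_G\times\beta^i_G$. The sets $\{\lambda^i_t:0\le t\le\tau\}$ are compact and connected in the compact metrizable space of invariant measures on $\Lambda^G\times\Lambda^G$.

Pass to a subsequence along which these sets converge in the Hausdorff metric to a set $\mathcal C$, and $\lambda^i_\tau\to\lambda_*$. Then $\mathcal C$ is connected, consists of self-joinings of $\mathcal L(\beta)$, and contains the diagonal. Use $\beta_G$ to regard its members as self-joinings of $X$.

Property (a) follows from monotonicity in $t$. Property (b) follows from (1), first for local functions of $\beta$ and then by approximation.

Each $(X\times X,J_t)$ is a Bernoulli shift, so $\operatorname{Var}(Pf)\le\theta^2\operatorname{Var}(f)$ under every $\lambda^i_t$. For local $f$ this passes to the limit. Density of local functions gives (T1).

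For (T2), we first claim that under $J_t$,
$$c\le H(d)+H(\xi\mid d_F)+H(\beta^i\mid\xi_E)\tag{2}$$
for all observables $d,\xi$ on $X\times X$ and all finite $E,F$. The system $(X\times X,J_t)$ is a factor of $X\times Z$ for a finite-alphabet Bernoulli shift $Z$, by a map preserving the first coordinate. By Lemma 2, $\mathcal L(\beta^i,d,\xi)$ is a limit of laws $\mathcal L(\beta^i,d^n,\xi^n)$ of observables on $X$. These satisfy (2), by (Q2) and $h(X)=c$. The claim follows.

For local $d,\xi$ on $\Lambda^G\times\Lambda^G$, inequality (2) is a closed condition on the measure. So it holds under every $\lambda\in\mathcal C$, with $\beta$ in place of $\beta^i$. Approximation under $\lambda$ extends it to all observables $d,\xi$.

Now let $\xi$ be as in (T2), and let $E$ increase to $G$. The last term of (2) tends to zero, leaving $H(\xi)\le H(d)+H(\xi\mid d_F)$. This is (T2). ∎

### 5.2. Amplifying disagreement

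For $0<a<1/64$, let $k(a)$ be the least positive integer with $\theta^{2k(a)}\le a^2/2$. Put
$$\ell(a)=\lfloor1/a\rfloor,\qquad T(a)=S^{k(a)},\qquad M(a)=8\,\ell(a)\,|T(a)|.$$
We omit $a$ when it is fixed. Note that $\log M(a)=O(\log(1/a))$.

Choose linear forms $\phi^a_1,\dots,\phi^a_M:(\mathbb F_2^\ell)^T\to\mathbb F_2$ such that every nonzero vector is sent to $1$ by at least $M/4$ of them. Such forms exist: for independent uniformly random forms, Hoeffding's inequality bounds the failure probability by $2^{\ell|T|}e^{-M/8}<1$. Set $\phi^a_0=0$.

Let $\pi_a$ give mass $1-64a$ to $0$ and mass $64a/M$ to each of $1,\dots,M$. Then
$$H(\pi_a)=H_2(64a)+64a\log M=O(a\log(1/a)).\tag{3}$$

**Lemma 6.** *Let $\xi$ be a generator of $X$ with $H(\xi)=c$, and let $s$ be a function of $\xi$ with distribution $\pi_a$. For an observable $V:X\to\mathbb F_2^{\ell}$, define*
$$\widehat V=\big(s,\phi^a_s(V_T)\big).$$
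*If $\lambda$ is tame and $D_\lambda(V)=a^2$, then $D_\lambda(\widehat V)>a$.*

*Proof.* Put $d=V-V'$. Since $\lambda(d\ne0)=a^2$,
$$H(d)\le H_2(a^2)+a^2\ell\log2\le a^2\big(1+2\log(1/a)\big)+a<3a.$$
By (T2),
$$I(s;d_T)\le I(\xi;d_T)<3a.\tag{4}$$

The function $P^k1_{\{d\ne0\}}$ vanishes on $\{d_T=0\}$. So (T1) gives
$$a^4\lambda(d_T=0)\le\big\|P^k(1_{\{d\ne0\}}-a^2)\big\|_2^2\le\theta^{2k}a^2\le a^4/2.$$
Thus $\lambda(d_T\ne0)\ge\frac12$.

Let $Q$ be the joint distribution of $(s,d_T)$, and let $Q_0$ be the product of its marginals. For $B=\{(i,v):\phi^a_i(v)=1\}$ we have
$$Q_0(B)\ge\tfrac12\cdot64a\cdot\tfrac14=8a.$$
On the other hand, $\widehat V=\widehat V'$ implies $s=s'$ and $\phi^a_s(d_T)=0$. Hence $Q(B)\le D_\lambda(\widehat V)$.

Apply the variational inequality $\mathrm{KL}(Q\|Q_0)\ge\int f\,dQ-\log\int e^f\,dQ_0$ to $f=-1_B$. It gives
$$I(s;d_T)\ge-Q(B)-\log\big(1-(1-e^{-1})Q_0(B)\big)\ge4a-D_\lambda(\widehat V).$$
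Together with (4), this proves the lemma. ∎

### 5.3. The cascade

Put $a_j=a_0^{2^j}$, so that $a_{j+1}=a_j^2$. By (3) and the bound on $M(a)$, we can choose $a_0<1/64$ so small that
$$64a_0+\sum_{j\ge0}H(\pi_{a_j})<c,\qquad 2\big(M(a_{j+1})+1\big)\le2^{\ell(a_j)}\quad(j\ge0).\tag{5}$$

We now specify the base of $X$. Let $x=(s^0,u,b)$, where:

- $s^0$ has distribution $\pi_{a_0}$;
- $u\in\mathbb F_2$ is zero if $s^0=0$, and is a fair bit given any other value of $s^0$;
- $b$ is finite-valued, is independent of $(s^0,u)$, and has entropy $c-H(s^0,u)$.

By (5), $H(b)>\sum_{j\ge1}H(\pi_{a_j})$.

**Proposition 7.** *There are observables $y^n,z^n$ on $X$, for $n\ge1$, with the following properties.*

*(a) The pair $(y^n,z^n)$ generates $X$, $\mathcal L(y^n)\to\mathcal L(x)$, and $H(z^n)\to0$.*

*(b) Let $\mathcal C$ be a connected set of tame self-joinings containing the diagonal. If $D_\lambda(y^n)<a_0/2$ throughout $\mathcal C$, then $D_\lambda(u)<a_{n+1}$ throughout $\mathcal C$.*

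*Proof.* Choose finite sets $W_n$ increasing to $G$, and fix $n$. By (Q1), the factor generated by $b$ has an i.i.d. generator $(s^1,\dots,s^n,\tilde b)$ of entropy $H(b)$, where the components are independent and $s^j$ has distribution $\pi_{a_j}$. Then
$$\xi=(s^0,u,s^1,\dots,s^n,\tilde b)$$
generates $X$ and has entropy $c$. So each $s^j$ can be used in Lemma 6.

Let $F=T(a_n)\cdots T(a_0)$, and choose $t\in G$ with $tFW_n\cap W_n=\varnothing$. Define, by downward recursion,
$$V^{n+1}=u_t,\qquad V^j=\Big(s^j,\ \phi^{a_j}_{s^j}\big(V^{j+1}_{T(a_j)}\big)\Big)\quad(j=n,\dots,0).$$
Here the alphabet of $V^{j+1}$ is embedded in $\mathbb F_2^{\ell(a_j)}$, as (5) permits. Let $z^n$ be the second component of $V^n$, and let $w$ be the second component of $V^0$. Put
$$y^n=(s^0,\ u+w,\ b).$$
Since $w=0$ when $s^0=0$, this takes values in the alphabet of $x$.

*(a)* The bit $z^n$ is nonzero with probability at most $64a_n$, so $H(z^n)\to0$.

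The process $y^n_G$ determines $s^0_G$ and $b_G$, and hence every $s^j_G$. Together with $z^n_G$, it determines $V^n_G$, and then successively $V^{n-1}_G,\dots,V^0_G$. It therefore determines $w$ and $u$. So $(y^n,z^n)$ generates $X$.

The block $w_{W_n}$ is a function of $s^0_G$, $b_G$, and $u_{tFW_n}$. Condition on $s^0_G$, $b_G$, and $u_{G\setminus W_n}$. Then $w_{W_n}$ is fixed, while the bits $u_g$ with $g\in W_n$ and $s^0_g\ne0$ are independent and fair. Adding $w$ preserves their distribution. Hence $y^n_{W_n}$ and $x_{W_n}$ have the same law.

*(b)* The function
$$\Phi(\lambda)=\max_{0\le j\le n+1}\frac{D_\lambda(V^j)}{a_j}$$
is continuous and vanishes at the diagonal. Also $D_\lambda(V^{n+1})=D_\lambda(u)$, by invariance. By connectedness, it suffices to show that $\Phi$ never equals $1$ on $\mathcal C$.

Suppose $\Phi(\lambda)=1$. If $D_\lambda(V^{j+1})=a_{j+1}=a_j^2$ for some $0\le j\le n$, then Lemma 6 gives $D_\lambda(V^j)>a_j$, a contradiction. So $D_\lambda(V^0)=a_0$, while $D_\lambda(u)\le a_{n+1}$. But $V^0=(s^0,w)$ is a function of $(y^n,u)$. Therefore
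$$D_\lambda(y^n)\ge a_0-a_{n+1}\ge a_0/2,$$
contrary to the hypothesis. ∎

### 5.4. The category argument

For integers $i,k\ge1$, let $\mathcal S_{i,k}$ be the closure in $\mathcal B_c$ of
$$\{\mathcal L(\beta):\ \beta:X\to\Lambda\text{ is a generator and }D_{J_{1/k}}(\beta)\le1/i\}.$$
The boundary of a closed set is nowhere dense. So it suffices to show that every $\mu\in\mathcal B_c$ lies on the boundary, relative to $\mathcal B_c$, of some $\mathcal S_{i,k}$.

Write $\mu=\mathcal L(\alpha)$ for a generator $\alpha$ of $X$. Choose a finite $E\subset G$ and a rule $\psi$ with
$$m(\psi(\alpha_E)\ne x)<a_0/8.$$
Choose $i$ with $|E|/i<a_0/4$, and then $k$ with $D_{J_{1/k}}(\alpha)\le1/i$. Thus $\mu\in\mathcal S_{i,k}$.

Proposition 7(a) and Lemma 4 give generators $\beta^n:X\to\Lambda$ with $\mathcal L(y^n,\beta^n)\to\mathcal L(x,\alpha)$. In particular, $\mathcal L(\beta^n)\to\mu$ in $\mathcal B_c$, and for large $n$,
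$$m(\psi(\beta^n_E)\ne y^n)<a_0/8.$$

Suppose that $\mathcal L(\beta^n)\in\mathcal S_{i,k}$ for such an $n$. Apply Lemma 5 to $\beta^n$, with $\varepsilon=1/i$ and $\tau=1/k$. Every $\lambda$ in the resulting set $\mathcal C$ satisfies
$$D_\lambda(y^n)\le2\,m(\psi(\beta^n_E)\ne y^n)+|E|\,D_\lambda(\beta^n)<a_0/2.$$
Lemma 5(b) and Proposition 7(b) now give
$$\frac1kD_{m\times m}(u)\le D_{\lambda_*}(u)<a_{n+1}.$$
The left side is positive and independent of $n$, whereas $a_{n+1}\to0$. Hence $\mathcal L(\beta^n)\notin\mathcal S_{i,k}$ for all large $n$, and $\mu$ is a boundary point.

So $\mathcal B_c$ is meager in itself, and therefore in every space containing it. By A(1), $\mathcal D_c\setminus\mathcal B_c$ is comeager in $\mathcal K_c$. By $(*)$, none of its members is Bernoulli. ∎

*Proof of Corollary B.* If $G$ is amenable, the other three statements follow from [DTW] and [OW]. If it is not, A(3) rules out the third. It also rules out the second, because a nonempty $G_\delta$ subset of $\mathcal M$ is a Baire space. The fourth fails because $\mathcal D_c\setminus\mathcal B_c$ is nonempty. ∎

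## 6. Proof of Theorem C

In this section $h$ denotes Kolmogorov–Sinai entropy. The $G_\delta$ assertion follows by restricting the theorem of [DTW] to measures on $Y$. For density, we develop the tiling method of [DTW], repairing Bernoulli approximations at successive scales until they lie in $Y$.

By the variational principle and the affinity of entropy, it suffices to approximate an invariant measure $\mu$ on $Y$ with $h(\mu)>c$. Fix a finite set $F_1\ni e$ and a small $\gamma>0$. Call a finite pattern *admissible* if it extends to a point of $Y$.

**Random data.** By [CJKMST, Thm. 3.6], every free action of $G$ is partitioned by finitely many towers whose shapes are as invariant as desired. Applied to a Bernoulli shift, this gives invariant random tilings of $G$, with finitely many shapes and distinguished tile centers, that are factors of i.i.d. processes.

Inductively choose independent such tilings $\mathcal T_n$ and finite sets $F_n$ increasing to $G$, so that the tile $T_n$ of $\mathcal T_n$ containing $e$ satisfies
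$$\mathbb P(KF_n\not\subset T_n)<\gamma2^{-n},\qquad T_n\subset F_{n+1}\ \text{ almost surely}.$$
Independently mark each tile of $\mathcal T_n$ with probability $\gamma2^{-n}$. Give every tile an independent, uniformly chosen admissible *spare pattern*. Also give every tile of $\mathcal T_1$ an independent uniform label in $(0,1)$.

By [DTW], there are Bernoulli measures $\mu_0,\mu_1$ on $\Lambda^G$, of entropies $c/2$ and $h(\mu)$, whose $F_2$-marginals are within $\gamma$ of that of $\mu$ in total variation. Take samples $\omega^0,\omega^1$ from them, independently of each other and of the other data. All these data together are a factor of a Bernoulli shift.

**Construction.** For $t\in[0,1]$, let $\xi^{t,0}$ equal $\omega^1$ on the tiles of $\mathcal T_1$ with label less than $t$, and $\omega^0$ on the others. Obtain $\xi^{t,1}$ by substituting the spare pattern on every tile of $\mathcal T_1$ that is marked or carries an inadmissible pattern.

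The *core* of a tile $T$ is $\{g\in T:Kg\subset T\}$. Given $\xi^{t,n}$, define $\xi^{t,n+1}$ on each tile of $\mathcal T_{n+1}$ as follows.

- On a marked tile, use the spare pattern.
- On an unmarked tile, use an admissible pattern that agrees with $\xi^{t,n}$ on the cores of all $\mathcal T_n$-tiles contained in it.

The second choice is possible by repeated use of strong irreducibility. To make it equivariant, take the first suitable pattern in a fixed ordering for each shape.

Let $A_n$ be the event that $KF_n\subset T_n$ and $T_n$ is unmarked. These events are independent, and $\mathbb P(A_n^c)\le2\gamma2^{-n}$. By construction,
$$KF_n\subset T_n\ \text{ and }\ \bigcap_{k>n}A_k\quad\Longrightarrow\quad \xi^{t,k}|_{F_n}=\xi^{t,n}|_{F_n}\ \text{ for all }k\ge n.\tag{6}$$
By the Borel–Cantelli lemma, $\xi^{t,n}$ converges almost surely to some $\xi^t\in Y$. Its law $\nu_t$ is a factor of a Bernoulli shift.

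**Approximation.** Let $I\in\{0,1\}$ indicate the sample used on $T_1$. It is independent of the samples, so $\omega^I|_{F_2}$ is inadmissible with probability at most $\gamma$. By (6), $\xi^t$ agrees with $\omega^I$ on $F_1$ with probability at least $1-3\gamma$.

Thus every $\nu_t$ has $F_1$-marginal within $4\gamma$ of that of $\mu$. Also $\bar d(\nu_i,\mu_i)\le3\gamma$ for $i=0,1$.

**Entropy.** Kolmogorov–Sinai entropy is uniformly $\bar d$-continuous, by Fano's inequality. So $h(\nu_0)<c<h(\nu_1)$ if $\gamma$ is small enough.

Each symbol $\xi^{t,n}_e$ depends on $t$ through finitely many comparisons with uniform labels, so it is continuous in probability as a function of $t$. By (6), it converges in probability to $\xi^t_e$, uniformly in $t$. Hence $t\mapsto\nu_t$ is $\bar d$-continuous, and $h(\nu_t)=c$ for some $t$.

**Bernoullicity.** For each $n$, with positive probability the hypothesis of (6) holds and $T_n$ is marked. The spare pattern on $T_n$ then survives on $F_n$. Therefore every admissible $F_n$-pattern has positive $\nu_t$-measure, and $\nu_t$ has full support in $Y$.

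It follows that the action on $(Y,\nu_t)$ is faithful. It is also mixing, being a factor of a Bernoulli shift. Faithful mixing actions are free [T], and free factors of Bernoulli shifts over amenable groups are Bernoulli [OW]. Hence $\nu_t\in\mathcal B_c$. Since $F_1$ and $\gamma$ were arbitrary, this proves density. ∎
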